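\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dimH}{\dim_{\mathrm H}}

\begin{document}

\title[Critical exponents of invariant random subgroups by counting]
{A counting proof of the Gekhtman--Levit theorem on critical exponents
of invariant random subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gekhtman and Levit proved that an infinite discrete invariant random subgroup
of a cocompact isometry group of a hyperbolic space, admitting a uniform
lattice, has critical exponent greater than half the dimension of the boundary,
and equal to that dimension if it is of divergence type. We give a short proof
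of both statements that uses no ergodic theorem, no random walk and no measure
on the boundary. The main step is a reverse Cauchy--Schwarz inequality for
divergent Poincar\'e series, proved by a greedy selection. The argument also
shows that the uniform lattice can be replaced, in the lower bounds, by any
non-elementary discrete group of divergence type.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,d)$ be a proper geodesic Gromov hyperbolic space with base point $o$,
and write $|g|=d(o,go)$ for $g\in\Isom(X)$. For a discrete subgroup
$H\le\Isom(X)$ and $s\ge0$ put
\[
 P^H_s(x,y)=\sum_{h\in H}e^{-s\,d(x,hy)},\qquad P^H_s=P^H_s(o,o),\qquad
 \delta(H)=\inf\{s\ge 0: P^H_s<\infty\}.
\]
The group $H$ is of \emph{divergence type} if $\delta(H)<\infty$ and
$P^H_{\delta(H)}=\infty$. A group of isometries is \emph{non-elementary} if its
limit set has more than two points. An \emph{invariant random subgroup} of a
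locally compact group $G$ is a random closed subgroup whose law, a Borel
probability measure for the Chabauty topology, is invariant under conjugation
by $G$. We use the usual normalization of $\dimH\partial X$: it is
$\varepsilon$ times the Hausdorff dimension of a visual metric of parameter
$e^{\varepsilon}$.

\begin{theorem}[Gekhtman--Levit {\cite[Theorem 1.1]{GL19}}]\label{thm:GL}
Let $G$ be a closed non-elementary subgroup of $\Isom(X)$ that acts cocompactly
on $X$ and admits a uniform lattice. Let $H$ be an invariant random subgroup of
$G$ that is almost surely discrete and infinite. Then almost surely
\begin{enumerate}
\item $\delta(H)>\frac12\dimH\partial X$, and
\item if $H$ is of divergence type, then $\delta(H)=\dimH\partial X$.
\end{enumerate}
\end{theorem}

\subsection*{Previous work}
The proof in \cite{GL19} rests on two substantial results: the maximal ergodic
theorem for hyperbolic groups of Bowen and Nevo \cite{BN}, and the uniqueness
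of quasiconformal densities for groups of divergence type, due to Matsuzaki,
Yabuki and Jaerisch \cite{MYJ}. It also requires a measurable choice of
densities, an associated quasi-cocycle and a shadow lemma for random subgroups.

Gekhtman and Levit later found a second approach, which applies to stationary
random subgroups \cite{GL23}. It replaces the Bowen--Nevo theorem by Kakutani's
ergodic theorem and estimates on the entropy, drift and Green function of a
random walk. It recovers Theorem~\ref{thm:GL} when there is a suitable walk
whose ratio of entropy to drift is $\dimH\partial X$, for example for
$\mathrm{CAT}(-1)$ spaces. In general it recovers the non-strict form of (1).

For normal subgroups of discrete groups the corresponding results are in
\cite{Jae,MYJ}. Coulon \cite{Cou} and Yang \cite{Y22} extended them to actions
with a contracting element, again using Patterson--Sullivan theory. Under the
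assumption of purely exponential growth, the strict inequality was proved for
normal subgroups by Arzhantseva and Cashen \cite{AC}, and for confined
subgroups with a finite non-degenerate confining set by Choi, Gekhtman, Yang
and Zheng \cite{CGYZ}. These results do not contain Theorem~\ref{thm:GL},
since an invariant random subgroup need not be confined.

\subsection*{What is new}
We prove Theorem~\ref{thm:GL} in full by working directly with Poincar\'e
series. A union bound and linearity of expectation replace the ergodic
theorems. Two short counting lemmas replace Patterson--Sullivan theory. The
main one, Lemma~\ref{lem:CS}, says that for a group of divergence type
\[
 P^H_s(x,x)\,P^H_s(y,y)\le \mathrm{const}\cdot P^H_s(x,y)^2
 \qquad\text{as } s\downarrow\delta(H),
\]
with a constant that does not depend on $x$. The proof makes no use of
cocompactness, so it gives the following more general result.

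\begin{theorem}\label{thm:main}
Let $\Gamma\le\Isom(X)$ be a non-elementary discrete group. Let $H$ be a random
infinite discrete subgroup of $\Isom(X)$ whose law is invariant under
conjugation by $\Gamma$.
\begin{enumerate}
\item[(a)] If $s\ge0$ and $P^\Gamma_{2s}=\infty$, then $P^H_s=\infty$ almost
surely.
\item[(b)] Almost surely, if $H$ is of divergence type, then
$\delta(H)\ge\delta(\Gamma)$.
\item[(c)] If $\Gamma$ is of divergence type, then
$\delta(H)>\frac12\delta(\Gamma)$ almost surely.
\end{enumerate}
\end{theorem}

To my knowledge, Theorem~\ref{thm:main} is new in this generality. When $H$ is
a fixed normal subgroup of $\Gamma$, it reproves the bounds on critical
exponents in \cite{Jae,MYJ}.

Several ideas are borrowed. The deduction of (c) from (a) and (b) is that of
\cite{Jae,MYJ,GL19}. The pairing of $\gamma$ with $\gamma^{-1}$ in the proof of
(b) is taken from \cite{GL19}, where Quint's notes \cite{Qui} are credited; it
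is an instance of the mass transport principle \cite{AL}. Our good points are
modelled on the extension lemma (see \cite{Y16}), and the absence of boundary
fixed points in Lemma~\ref{lem:good} is known (see \cite{GL23}).
Lemma~\ref{lem:pack} is a version for series of Sullivan's shadow lemma
\cite{Sul}, and the selection in Lemma~\ref{lem:CS} is that of the Vitali
covering lemma. All these steps are proved below.

\section{Standard facts}

Write $(p|q)_y=\frac12\big(d(y,p)+d(y,q)-d(p,q)\big)$. Hyperbolicity means that
there is $\kappa\ge0$ such that
\begin{equation}\label{eq:hyp}
 (p|q)_y\ge\min\{(p|z)_y,\,(z|q)_y\}-\kappa\qquad\text{for all }p,q,y,z\in X .
\end{equation}
The sets $\{g\in\Isom(X):|g|\le r\}$ are compact, so a discrete group meets
each of them in a finite set. Theorem~\ref{thm:main} uses only the following
textbook facts about the boundary; see \cite{GH,DSU}.

\begin{enumerate}
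\item[(F1)] The space $X\cup\partial X$ is compact and metrizable, and
$\Isom(X)$ acts continuously on it. If $p_n,q_n\in X$ converge to
$\xi,\eta\in\partial X$ and $(p_n|q_n)_o\to\infty$, then $\xi=\eta$.
\item[(F2)] A group that fixes three points of $\partial X$ has bounded orbits
in $X$. Thus an infinite discrete group fixes at most two.
\item[(F3)] A non-elementary discrete group has positive critical exponent and
contains two loxodromic elements without a common fixed point. If $g$ is
loxodromic and $U\subset\partial X$ is an open set containing its two fixed
points, then $g^m(\partial X\setminus U)\subset U$ for all large $m$.
\end{enumerate}
To pass from Theorem~\ref{thm:main} to Theorem~\ref{thm:GL} we use, as does
\cite{GL19}, the classical identification of the dimension of the boundary.
\begin{enumerate}
\item[(F4)] (Coornaert \cite[\S7]{Coo}.) A non-elementary discrete group
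$\Gamma$ acting cocompactly on $X$ is of divergence type, and
$\delta(\Gamma)=\dimH\partial X$.
\end{enumerate}

The function $P^H_s(x,y)$ is symmetric and $H$-invariant in each variable, and
$P^{gHg^{-1}}_s(gx,gy)=P^H_s(x,y)$ for $g\in\Isom(X)$. Moving $x$ or $y$ a
distance $r$ changes it by a factor of at most $e^{sr}$. Hence its finiteness
does not depend on $x,y$, and both $\delta(H)$ and divergence type are
invariant under conjugation.

\section{Good points}

\begin{definition}
Let $L\ge1$ be an integer. A point $y\in X$ is \emph{$L$-good} for $H$ if there
is a set $F\subset H$ of at most $L$ elements, each moving $y$ a distance at
most $L$, such that
\[
 \min_{f\in F}\,(p|fq)_y\le L\qquad\text{for all }p,q\in X .
\]
\end{definition}

An $L$-good point is $(L+1)$-good. Also, $y$ is $L$-good for $H$ if and only if
$gy$ is $L$-good for $gHg^{-1}$. In particular, the set of $L$-good points is
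$H$-invariant.

The events and functions that we use are Borel. Indeed, if $H_n\to H$ in the
Chabauty topology, then every element of $H$ is a limit of elements of $H_n$,
and every subsequential limit of elements of $H_n$ lies in $H$. The first
property shows that $P_s^H(x,y)$ is lower semicontinuous in $(s,H)$, so
$\delta(H)$ and divergence type are Borel. It also shows that fixing a point of
a given closed subset of $\partial X$ is a closed condition on $H$. The second
property shows that ``$y$ is $L$-good'' is a closed condition on $H$, since the
sets $F$ have bounded size and lie in a fixed compact set.

\begin{lemma}\label{lem:good}
In the setting of Theorem~\ref{thm:main}, the probability that $\gamma o$ is
$L$-good for $H$ does not depend on $\gamma\in\Gamma$, and it tends to $1$ as
$L\to\infty$.
\end{lemma}

\begin{proof}
The first claim follows from invariance. For the second it suffices to show
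that almost surely $o$ is $L$-good for some $L$.

Suppose that $o$ is not $L$-good for any $L$, and enumerate
$H=\{h_1=1,h_2,\dots\}$. Testing $F=\{h_1,\dots,h_n\}$ with $L$ large gives
points $p_n,q_n$ such that $(p_n|h_iq_n)_o>n$ for all $i\le n$. Then
$d(o,q_n)>n$, and \eqref{eq:hyp} gives $(q_n|h_iq_n)_o>n-\kappa$ for $i\le n$.
By (F1), any accumulation point of $(q_n)$ is a point of $\partial X$ fixed by
$H$.

It remains to see that almost surely $H$ fixes no point of $\partial X$. By
(F3), choose two loxodromic elements of $\Gamma$ and disjoint open
neighbourhoods in $\partial X$ of their fixed pairs. The complements of these
neighbourhoods cover $\partial X$. Each complement $B$ has infinitely many
pairwise disjoint translates $\gamma_1B,\gamma_2B,\dots$, where the $\gamma_k$
are powers of the corresponding loxodromic element. The events ``$H$ fixes a
point of $\gamma_kB$'' all have the same probability as ``$H$ fixes a point of
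$B$''. By (F2) at most two of them occur at once, so this probability is $0$.
\end{proof}

\section{Counting in cones}

Nothing in this section is random. Fix $L$ and discrete groups $\Gamma$ and
$H$. We write $P_s(x,y)$ for $P_s^H(x,y)$, and ``good'' for ``$L$-good for
$H$''. The \emph{cone} behind $y$, as seen from $x$, is
\[
 C(x,y)=\{z\in X:(x|z)_y\le L\}.
\]
It contains $y$. Put $N=\#\{\gamma\in\Gamma:|\gamma|\le4L+2\kappa\}$.

\begin{lemma}\label{lem:cone}
\textup{(i)} If $C(x,y)$ meets $C(x,y')$ and $d(x,y)\le d(x,y')$, then
$(x|y')_y\le L+\kappa$.

\textup{(ii)} Let $I$ be an interval of length at most $2L$. Each point of $X$
lies in $C(o,\gamma o)$ for at most $N$ elements $\gamma\in\Gamma$ with
$|\gamma|\in I$.
\end{lemma}

\begin{proof}
(i) We use the identity $(x|z)_y+(y|z)_x=d(x,y)$. If $z$ lies in both cones,
then $(y|z)_x$ and $(y'|z)_x$ are both at least $d(x,y)-L$. By \eqref{eq:hyp},
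$(y|y')_x\ge d(x,y)-L-\kappa$, which is the claim.

(ii) The conclusion of (i) reads $d(y,y')\le d(x,y')-d(x,y)+2L+2\kappa$. So any
two of the elements in question satisfy $|\gamma^{-1}\gamma'|\le4L+2\kappa$.
\end{proof}

\begin{lemma}[Packing]\label{lem:pack}
Let $x\in X$, and let $(y_i)$ be a countable family of good points such that
each point of $X$ lies in $C(x,y_i)$ for at most $m$ indices $i$. Then for all
$w\in X$ and $s\ge0$,
\[
 \sum_i e^{-s\,d(x,y_i)}P_s(y_i,w)\le mLe^{sL}\,P_s(x,w).
\]
\end{lemma}

\begin{proof}
Let $y$ be good, with associated set $F$. For each $h\in H$ choose $f\in F$
such that $fhw\in C(x,y)$. The map $h\mapsto fh$ is at most $L$-to-one, and
\[
 d(x,fhw)\le d(x,y)+d(y,fy)+d(fy,fhw)\le d(x,y)+L+d(y,hw).
\]
Therefore
\[
 e^{-s\,d(x,y)}P_s(y,w)\le Le^{sL}\sum_{g\in H:\ gw\in C(x,y)}e^{-s\,d(x,gw)} .
\]
Take $y=y_i$ and sum over $i$.
\end{proof}

The next lemma is the only place where the divergence of $H$ is used. Its proof
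cuts each loop based at $x$ in $H\backslash X$, roughly speaking, at its first
visit to $y$.

\begin{lemma}[Reverse Cauchy--Schwarz inequality]\label{lem:CS}
Suppose that $H$ is of divergence type and that $y$ is good. Then for every
$x\in X$,
\[
 \limsup_{s\downarrow\delta(H)}\frac{P_s(x,x)\,P_s(y,y)}{P_s(x,y)^2}
 \le Le^{(3L+4\kappa)\delta(H)} .
\]
\end{lemma}

\begin{proof}
List the elements $h\in H$ in order of non-decreasing $d(x,hy)$. Go through the
list, keeping $h$ if $C(x,hy)$ is disjoint from the cones of all elements kept
so far. Let $A$ be the set of kept elements, and for $s>\delta(H)$ put
$W_s=\sum_{a\in A}e^{-s\,d(x,ay)}$. The points $ay$ are good and their cones
are disjoint. Lemma~\ref{lem:pack} with $m=1$ and $w=y$ gives
\begin{equation}\label{eq:lower}
 W_s\,P_s(y,y)\le Le^{sL}P_s(x,y).
\end{equation}

Put $R=L+2\kappa$ and $K=\{k\in H:(kx|ky)_y\le R\}$. The set $K$ is finite,
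because $(kx|ky)_y\ge d(y,ky)-d(x,y)$.

Let $h\in H$. By construction, $C(x,hy)$ meets $C(x,ay)$ for some $a\in A$ with
$d(x,ay)\le d(x,hy)$, possibly $a=h$. Write $h=ak$. By \eqref{eq:hyp} and
Lemma~\ref{lem:cone}(i),
\[
 \min\{(x|hx)_{ay},\,(hx|hy)_{ay}\}\le (x|hy)_{ay}+\kappa\le R .
\]
The second entry of the minimum equals $(kx|ky)_y$. So if $k\notin K$, then
$(x|hx)_{ay}\le R$, that is,
\[
 d(x,hx)\ge d(x,ay)+d(y,kx)-2R .
\]
If $k\in K$, we use instead the triangle inequality
$d(x,hx)\ge d(x,ay)-d(y,kx)$. The pair $(a,k)$ determines $h$, so summing over
$h$ gives
\begin{equation}\label{eq:upper}
 P_s(x,x)\le W_s\big(e^{2sR}P_s(x,y)+B_s\big),
 \qquad\text{where } B_s=\sum_{k\in K}e^{s\,d(y,kx)} .
\end{equation}
Together, \eqref{eq:lower} and \eqref{eq:upper} yield
\[
 \frac{P_s(x,x)\,P_s(y,y)}{P_s(x,y)^2}
 \le Le^{sL}\Big(e^{2sR}+\frac{B_s}{P_s(x,y)}\Big).
\]
As $s\downarrow\delta(H)$ the finite sum $B_s$ stays bounded, while
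$P_s(x,y)\to\infty$ by divergence and monotone convergence.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Suppose that $P^H_s<\infty$ with positive probability. Choose $M<\infty$ and
$\varepsilon>0$ such that the event $\Omega=\{P^H_s\le M\}$ has probability at
least $2\varepsilon$. By Lemma~\ref{lem:good}, choose $L$ such that each
$\gamma o$ is good with probability at least $1-\varepsilon$.

Suppose that $y=\gamma o$ is good. Taking $p=q=o$ in the definition gives
$f_\gamma\in H$ with $d(y,f_\gamma y)\le L$ and $f_\gamma o\in C(o,\gamma o)$.
The distance $d(y,f_\gamma o)$ differs from $d(f_\gamma y,f_\gamma o)=|\gamma|$
by at most $L$, and
$|f_\gamma|=|\gamma|+d(y,f_\gamma o)-2(o|f_\gamma o)_y$. Hence
\[
 2|\gamma|-3L\le|f_\gamma|\le2|\gamma|+L .
\]
Thus $f_\gamma$ determines $|\gamma|$ up to an interval of length $2L$. By
Lemma~\ref{lem:cone}(ii), the map $\gamma\mapsto f_\gamma$ is at most
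$N$-to-one. Consequently
\[
 \sum_{\gamma\in\Gamma:\ \gamma o\text{ good}}e^{-2s|\gamma|}\le Ne^{sL}P^H_s .
\]
Integrate over $\Omega$. For each $\gamma$, the event
$\Omega\cap\{\gamma o\text{ is good}\}$ has probability at least $\varepsilon$.
So $\varepsilon P^\Gamma_{2s}\le Ne^{sL}M<\infty$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
If (b) fails, then for some real $t<\delta(\Gamma)$ the event ``$H$ is of
divergence type and $\delta(H)<t$'' has positive probability. This event is
invariant under conjugation. Conditioning on it, we may assume that it holds
almost surely. By Lemma~\ref{lem:good}, choose $L$ such that each $\gamma o$ is
good with probability at least $3/4$.

For $j\ge1$ put $s_j=\min\{t,\ \delta(H)+1/j\}$ and
\[
 u_j(x,y)=
 \begin{cases}
  P^H_{s_j}(x,y)\big/P^H_{s_j}(x,x)&\text{if $x$ and $y$ are both good},\\
  0&\text{otherwise.}
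 \end{cases}
\]
Let $S_n=\{\gamma\in\Gamma:n\le|\gamma|<n+1\}$. By Lemma~\ref{lem:cone}(ii), we
may apply Lemma~\ref{lem:pack} to the good points $\gamma o$ with
$\gamma\in S_n$, taking $x=w=o$ and $m=N$. This gives
\[
 \sum_{\gamma\in S_n}u_j(o,\gamma o)\le NLe^{t(L+n+1)} .
\]
The value of $u_j(\gamma o,o)$ for $H$ is the value of $u_j(o,\gamma^{-1}o)$
for $\gamma^{-1}H\gamma$, so the two have the same expectation. Since
$S_n=S_n^{-1}$, it follows that
\begin{equation}\label{eq:transport}
 \sum_{\gamma\in S_n}\E\big[u_j(o,\gamma o)+u_j(\gamma o,o)\big]
 \le2NLe^{t(L+n+1)} .
\end{equation}

For each $\gamma$, the points $o$ and $\gamma o$ are both good with probability
at least $1/2$. On this event, Lemma~\ref{lem:CS} gives
\[
 \liminf_{j\to\infty}\big[u_j(o,\gamma o)+u_j(\gamma o,o)\big]
 \ge2\liminf_{j\to\infty}\sqrt{u_j(o,\gamma o)\,u_j(\gamma o,o)}\ge2c,
\]
where $c=\big(Le^{(3L+4\kappa)t}\big)^{-1/2}$. Fix $n$ and let $j\to\infty$ in
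\eqref{eq:transport}. By Fatou's lemma,
\[
 c\cdot\#S_n\le2NLe^{t(L+n+1)} .
\]
This holds for every $n$, so $\delta(\Gamma)\le t$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Put $D=\delta(\Gamma)$, so that $0<D<\infty$. By (a), almost surely
$P^H_{D/2}=\infty$, and so $\delta(H)\ge D/2$. If equality holds, then $H$ is
of divergence type and $\delta(H)<D$. By (b), this has probability $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GL}]
Let $\Gamma$ be a uniform lattice in $G$. It is discrete and acts cocompactly
on $X$. Its limit set is therefore all of $\partial X$, so it is
non-elementary. By (F4), it is of divergence type and
$\delta(\Gamma)=\dimH\partial X$. Part (1) is now Theorem~\ref{thm:main}(c).

Part (2) follows from Theorem~\ref{thm:main}(b), because every discrete group
$H$ satisfies $\delta(H)\le\delta(\Gamma)$. To see this, use cocompactness to
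choose $r$ and elements $\gamma_h\in\Gamma$ with $d(ho,\gamma_ho)\le r$ for all
$h\in H$. The map $h\mapsto\gamma_h$ is at most $m$-to-one, where
$m=\#\{k\in H:|k|\le2r\}$. Hence $P^H_s\le me^{sr}P^\Gamma_s$ for all $s\ge0$.
\end{proof}

\end{document}
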